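\documentclass{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\QD}{\mathrm{QD}}
\newcommand{\Hol}{\mathrm{Hol}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}

\title{Automorphisms and Weights of Cubic Fourfolds}
\author{Claude}
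\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a new proof of the theorem of Laza and Zheng that exactly $34$ groups occur as the symplectic automorphism group of a smooth cubic fourfold. An inequality between eigenvalue multiplicities shows that, apart from six explicit cases, the group has order dividing $5040$, and basic group theory then gives the list. The groups, the ranks of the covariant lattices, the normal forms, the existence and the numbers of moduli are all obtained by hand, without the Torelli theorem or the Leech lattice. These two tools are used only in a final step, to check that the group determines its covariant lattice up to isometry.
\end{abstract}

\maketitle

\section{Introduction}

A smooth complex cubic fourfold $X\subset\PP^5$ has $h^{3,1}=1$, and an automorphism of $X$ is called \emph{symplectic} if it acts trivially on $H^{3,1}(X)$. The notion comes from $K3$ surfaces, where the finite symplectic groups have been classified in two ways. Mukai \cite{Muk88} used the character of the action on cohomology to bound the Sylow subgroups, and then argued group theoretically. Kond\=o \cite{Kon98} later replaced this long analysis by an argument with Niemeier lattices.

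For cubic fourfolds, Laza and Zheng \cite{LZ22} determined the group $\Aut^s(X)$ of symplectic automorphisms by the lattice method. Their proof combines the Torelli theorem, the description of the image of the period map, Fu's list \cite{Fu16} of automorphisms of prime-power order, and the computer classification by H\"ohn and Mason \cite{HM16} of the $290$ fixed-point sublattices of the Leech lattice. This leaves $58$ candidates, each of which is tested with Nikulin's existence criterion. Yang, Yu and Zhu \cite{YYZ24} have since classified all groups acting on cubic fourfolds, also by computer. The finer classifications of Koike \cite{Koi25} and of Fu, Wang and Zheng \cite{FWZ26} take the Laza--Zheng list as input.

We show that for cubic fourfolds Mukai's method is the short one. The reason is that a central extension of $\Aut^s(X)$ acts on the six-dimensional space of linear forms, and smoothness restricts this action severely.

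\begin{notation}
We write $n$ for the cyclic group of order $n$, $p^k$ for $(\ZZ/p)^k$, and $N{:}Q$ for a semidirect product. The dihedral, quaternion, semidihedral and Frobenius groups $D_n$, $Q_8$, $\QD_{16}$, $F_{21}$ are indexed by their orders. We put $L_2(q)=\mathrm{PSL}_2(\FF_q)$, $\Hol(5)=\mathrm{AGL}_1(\FF_5)$, $S_{m,n}=S_m\times S_n$, $A_{m,n}=S_{m,n}\cap A_{m+n}$ and $T_{48}=\GL_2(\FF_3)$. The groups $3^2.4$, $N_{72}$, $M_9$ are $3^2{:}4$, $3^2{:}D_8$, $3^2{:}Q_8$ with faithful actions, $M_{10}$ is the Mathieu group of order $720$, and $3^{1+4}$ is extraspecial. Finally, $\omega=e^{2\pi i/3}$, and $\frac1n(w_1,\dots,w_6)$ is the diagonal matrix with entries $e^{2\pi iw_j/n}$.
\end{notation}

\begin{defn}\label{def:forms}
The following pairs of a matrix $g$ and a cubic form are the \emph{normal forms}. Here $c_i,q_i,l_i$ are forms of degree $3,2,1$, and $a,b\in\CC$. The label is the \emph{type} of $g$; its number is the order of $g$.
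\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{lll}
2&\frac12(0,0,0,0,1,1)&c_1+x_5^2l_1+x_5x_6l_2+x_6^2l_3,\quad c_1,l_i\in\CC[x_1,\dots,x_4]\\
3a&\frac13(0,0,0,0,1,2)&c_1+x_5^3+x_6^3+x_5x_6l_1,\quad c_1,l_1\in\CC[x_1,\dots,x_4]\\
3b&\frac13(0,0,1,1,2,2)&c_1(x_1,x_2)+c_2(x_3,x_4)+c_3(x_5,x_6)+\sum_{i\le2<j\le4<k}a_{ijk}x_ix_jx_k\\
3c&\frac13(0,0,0,1,1,1)&c_1(x_1,x_2,x_3)+c_2(x_4,x_5,x_6)\\
4&\frac14(0,0,2,2,1,3)&c_1(x_1,x_2)+x_1q_1(x_3,x_4)+x_2q_2(x_3,x_4)\\
&&\qquad{}+x_5x_6l_1(x_1,x_2)+x_5^2l_2(x_3,x_4)+x_6^2l_3(x_3,x_4)\\
5&\frac15(0,0,1,2,3,4)&c_1(x_1,x_2)+x_3x_6l_1(x_1,x_2)+x_4x_5l_2(x_1,x_2)+x_3^2x_5+x_5^2x_6+x_6^2x_4+x_4^2x_3\\
6a&\frac16(3,3,0,0,2,4)&x_3q_1(x_1,x_2)+x_4q_2(x_1,x_2)+c_1(x_3,x_4)+x_5x_6l_1(x_3,x_4)+x_5^3+x_6^3\\
6b&\frac16(0,3,2,5,4,4)&x_1^3+x_1x_2^2+x_3^3+x_3x_4^2+x_1x_3l_1(x_5,x_6)+x_2x_4l_2(x_5,x_6)+c_1(x_5,x_6)\\
7&\frac17(1,5,4,6,2,3)&\sum_{i\in\ZZ/6}x_i^2x_{i+1}+ax_1x_3x_5+bx_2x_4x_6\\
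8&\frac18(0,4,2,6,1,3)&x_1^3+x_1x_2^2+x_2x_3^2+x_2x_4^2+x_4x_5^2+x_3x_6^2+ax_1x_3x_4+bx_2x_5x_6
\end{array}
\]
We say that $X$ \emph{has} one of these forms if, in suitable coordinates, it is defined by the given cubic. Then $g\in\Aut^s(X)$.
\end{defn}

\begin{thm}[{Laza--Zheng \cite[Theorem 1.2]{LZ22}}]\label{thm:main}
Let $X$ be a smooth cubic fourfold, let $G=\Aut^s(X)$, and let $S=(H^4(X,\ZZ)^G)^\perp$ be the covariant lattice. The possibilities are as follows.
\begin{enumerate}
\item[(0)] $\rank S=0$ and $G=1$.
\item $\rank S=8$ and $G=2$. Here $S\cong E_8(2)$ and $X$ has form $2$.
\item $\rank S=12$ and $G=2^2$ or $3$. If $G=3$, then $X$ has form $3a$ or $3b$. If $G=2^2$, then in suitable coordinates $G=\langle\frac12(0,0,0,0,1,1),\frac12(0,0,0,1,1,0)\rangle$ and $X$ is defined by
\[c_1+x_4^2l_1+x_5^2l_2+x_6^2l_3+\varepsilon x_4x_5x_6,\qquad c_1,l_i\in\CC[x_1,x_2,x_3],\quad\varepsilon\in\{0,1\}.\]
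\item $\rank S=14$ and $G=4$ or $S_3$. If $G=4$, then $X$ has form $4$. If $G=S_3$, then in suitable coordinates $G$ fixes the equation and either permutes the pairs $(x_1,x_2),(x_3,x_4),(x_5,x_6)$, or permutes $x_1,x_2,x_3$, multiplies $x_4$ by the sign and fixes $x_5,x_6$.
\item $\rank S=15$ and $G=D_8$.
\item $\rank S=16$ and $G=A_{3,3}$, $D_{12}$, $A_4$ or $D_{10}$. If $G=D_{12}$, then $X$ has form $6a$ or $6b$.
\item $\rank S=17$ and $G=S_4$ or $Q_8$.
\item $\rank S=18$ and $G=3^{1+4}{:}2$, $A_{4,3}$, $A_5$, $3^2.4$, $S_{3,3}$, $F_{21}$, $\Hol(5)$ or $\QD_{16}$. If $G=3^{1+4}{:}2$, then $X$ has form $3c$. If $G=F_{21}$, then $X$ has form $7$, and $G$ is generated by $g$ and $x_i\mapsto x_{i+2}$.
\item $\rank S=19$ and $G=3^{1+4}{:}2.2$, $A_6$, $L_2(7)$, $S_5$, $M_9$, $N_{72}$ or $T_{48}$. For each of the last six groups, a one-parameter family of cubics with this group arises by smoothing the singular (``fake'') cubic attached to a $K3$ surface of degree $2$ or $6$ on which the group acts symplectically.
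\item $\rank S=20$ and $G=3^4{:}A_6$, $A_7$, $3^{1+4}{:}2.2^2$, $M_{10}$, $L_2(11)$ or $A_{3,5}$.
\end{enumerate}
If $G$ contains an element of type $3c$, or of order $5$, $7$ or $8$, then $X$ has the corresponding form. A general cubic of form $3c$, $5$, $6a$, $6b$, $7$, $8$ has group $3^{1+4}{:}2$, $D_{10}$, $D_{12}$, $D_{12}$, $F_{21}$, $\QD_{16}$ respectively.

Each of the $34$ groups occurs and determines the pair $(G,S)$ up to isomorphism. The cubics with a given pair form a locus of dimension $20-\rank S$ in moduli.
\end{thm}

\begin{rmk}
The case $\varepsilon=0$ in (2) and the second action in (3) are missing from the statement in the arXiv version of \cite{LZ22}. Both occur; see Remark \ref{rmk:amend}. The count of the cubics in (9) is a separate theorem of \cite{LZ22}, which we do not discuss.
\end{rmk}

The proof starts from the inequality $m_w\le m_{-2w}$ between the multiplicities of the weights of a diagonal symmetry of a smooth cubic. It yields all the normal forms. If $G$ has an element of type $3c$ or of order $11$ or $15$, the equation is a sum of cubics in disjoint variables, and $G$ can be read off. Otherwise $|G|$ divides $5040$. The key observation is that the normal forms have visible extra symmetries. For instance, every element of order $6$ is then inverted by an involution. This removes the groups that act but are never the full group, and the remaining $28$ groups are found in one page. For existence we write down eight examples and count dimensions.

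Apart from textbook material, these steps use the automorphism groups of plane cubics, of the Clebsch surface and of the Klein threefold, the five nonabelian simple groups of order dividing $5040$, and five of Mukai's explicit $K3$ surfaces. They prove everything except two assertions on the isometry class of $S$. The isomorphism $S\cong E_8(2)$ needs in addition Voisin's result that $S$ has no roots, and Hermite's constant in dimension $8$. The assertion that $G$ determines $S$, which is implicit in the count of $34$ pairs in \cite{LZ22}, is the one point for which we have no elementary proof. We deduce it from the Torelli theorem and one look-up in the table of \cite{HM16}. Nothing else depends on it, and the surjectivity of the period map is never used.

Several ingredients are known, although we include their proofs. Weight arguments for smooth cubics are standard \cite{GAL11,Fu16}, and the normal forms are due to Fu and, in order $6$, to Laza and Zheng. The trace formula is Ch\^enevert's \cite{Che13}, and the dimension formula is a case of \cite{YZ20}. The bounds on Sylow subgroups imitate Mukai and use a device of Blichfeldt \cite{Bli04}. Decomposable equations are also treated separately in \cite{YYZ24}. The sources of the examples are given where they appear. Laza and Zheng mention unpublished partial work of Mukai on cubic fourfolds, which we have not seen.

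\subsection*{Structure of the paper}
Section \ref{sec:weights} treats cyclic subgroups and subgroups $3^2$. Section \ref{sec:groups} shows that $G$ is one of the $34$ groups and computes the ranks. Section \ref{sec:existence} realizes the groups. Section \ref{sec:lattice} proves the two assertions on the isometry class of $S$.

\section{Automorphisms and weights}\label{sec:weights}

In this section we turn the problem into linear algebra and derive the normal forms. We then record their extra symmetries and their traces on cohomology.

\subsection{The linear group}
Let $V$ be the space of linear forms in $x_1,\dots,x_6$, and let $F\in\Sym^3V$ define $X$. The group $\Aut(X)$ is finite and linear \cite{MM64}. Let $\Omega$ be the standard twisted $5$-form on $\PP^5$. By Griffiths \cite{Gri69}, the residue of $\Omega/F^2$ spans $H^{3,1}(X)$, and the residues of the forms $P\Omega/F^3$ give an isomorphism
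\begin{equation}\label{eq:griffiths}
\Sym^3V/\mathfrak{gl}(V)F\cong H^{2,2}_{\mathrm{prim}}(X).
\end{equation}
Hence
\[G=\widetilde G/\mu_3,\qquad \widetilde G=\{A\in\SL(V): AF=F\},\]
and \eqref{eq:griffiths} is $G$-equivariant. We write $\widetilde H$ for the preimage of a subgroup $H\subset G$. An element or subgroup of $G$ of order prime to $3$ has a unique lift of the same order, with which we identify it. By uniqueness, if such an element commutes with $h\in G$, then it commutes with the lifts of $h$.

\begin{lem}\label{lem:weights}
Let a finite diagonal group fix a smooth cubic form $F$ in any number of variables. Let $m_w$ be the number of variables of weight (that is, character) $w$, written additively. Then $m_w\le m_{-2w}$. Moreover, for every variable $x_i$, some monomial $x_i^2x_j$ occurs in $F$.
\end{lem}
\begin{proof}
Consider the space $\PP^{m_w-1}$ on which all variables of weight other than $w$ vanish. There $\partial F/\partial x_j$ vanishes identically unless $x_j$ has weight $-2w$. The remaining $m_{-2w}$ derivatives have no common zero, so $m_{-2w}\ge m_w$. The last assertion is smoothness at the coordinate points.
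\end{proof}

\subsection{Cyclic subgroups}

\begin{prop}\label{prop:cyclic}
Let $g\in G$ have order $n$.
\begin{enumerate}[(i)]
\item Suppose that $n\in\{2,3,4,5,7,8\}$, or that $n=6$ and $g^2$ is not of type $3c$. Then $F$ and some generator of $\langle g\rangle$ can be put in normal form.
\item The only other possible prime order is $11$. In that case we may take $F=\sum_{i\in\ZZ/5}x_i^2x_{i+1}+x_6^3$, where the sum involves $x_1,\dots,x_5$.
\item We have $n\ne16$. If $n=9$ or $12$, then a power of $g$ has type $3c$.
\item If $n=7$, the centralizer $C(g)$ of $g$ in $G$ is $\langle g\rangle$. If $n=5$, then either $C(g)=\langle g\rangle$, or $C(g)$ is cyclic of order $15$ and we may take $F=x_1^3+x_2^3+x_3^2x_5+x_5^2x_6+x_6^2x_4+x_4^2x_3$.
\end{enumerate}
\end{prop}
\begin{proof}
We find the weights from Lemma \ref{lem:weights} and the condition that their sum is zero. The equations follow by listing the invariant monomials. Those displayed with coefficient $1$ must occur, by Lemma \ref{lem:weights}. Their exponent vectors are independent, so we can rescale the variables to make their coefficients $1$.

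\emph{Powers of $2$.} For $n=2$, the number $m_1$ is even, positive and at most $m_0$, so $m_1=2$. For $n=4$ it follows that $m_1+m_3=2$ and $m_0+m_2=4$, while $m_1,m_3\le m_2\le m_0$. If $m_2=1$, then $m_1=m_3=1$ and the sum of the weights is not zero. So $m_2=2$, and the sum forces $m_1=m_3=1$. For $n=8$ there are thus two odd weights $u\equiv1$ and $v\equiv3\pmod4$. They produce the weights $6,2,4,0$, and the sum gives $(u,v)=(1,3)$ or $(5,7)$. Passing to $g^5$ exchanges these. For $n=16$, an odd weight $w$ would produce three weights $4w,8w,0$ divisible by $4$, although $g^4$ has only two zero weights.

\emph{Multiples of $3$.} Let $n=3$. If a lift had order $9$, then it or its inverse would be $\frac19(1,1,4,4,7,7)$, which is not in $\SL(V)$. So all lifts have order $3$. We have $m_1\equiv m_2$, and hence $m_0\equiv m_1\equiv m_2\pmod3$. The multiplicities are therefore $(4,1,1)$, $(2,2,2)$ or $(3,3,0)$, up to a cyclic shift which amounts to changing the lift.

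For $n=6$, the lemma says that on each eigenspace of $g^2$ at most half of the eigenvalues of $g^3$ are $-1$. This gives $6a$ if $g^2$ has type $3a$, and $6b$ if it has type $3b$. For $n=9$, a weight $w$ prime to $3$ has the same multiplicity as $-2w$ and $4w$. So all multiplicities of $g^3$ are divisible by $3$, and $g^3$ has type $3c$. For $n=12$, every weight $w$ produces the weight $4w$, so every eigenspace of $g^4$ contains a nonzero vector fixed by $g^3$. Since $g^3$ has only two zero weights, $g^4$ has only two eigenvalues, and is of type $3c$.

\emph{Primes $p\ge5$.} The nonzero weights form orbits under multiplication by $-2$, of some length $k\le6$. So $p$ divides one of the numbers $|(-2)^k-1|=3,3,9,15,33,63$, and $(p,k)=(5,4)$, $(11,5)$ or $(7,6)$. There is room for only one orbit, with multiplicity one. This completes (i)--(iii).

\emph{Centralizers.} Let $n=5$ or $7$, let $B\in\widetilde G$ commute with $g$, and diagonalize both. On the variables not fixed by $g$, the eigenvalues of $B$ are $\lambda,\lambda^{-2},\lambda^4,\dots$, by the lemma. For $n=7$ we get $1=\det B=\lambda^{-21}$, so $B\in\mu_3\times\langle g\rangle$. For $n=5$ we get $\lambda^{16}=\lambda$. After multiplying $B$ by an element of $\mu_3\times\langle g\rangle$, we may assume $\lambda=1$. The eigenvalues $\nu,\nu^{-1}$ on $x_1,x_2$ satisfy $\nu^{-2}=\nu^{\pm1}$, so $\nu^3=1$. If $\nu\ne1$, then $F$ is as stated and $|C(g)|=15$.
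\end{proof}

\subsection{Extra symmetries}
Permutations in cycle notation act on the indices of the variables.

\begin{lem}\label{lem:extra}
If $g\in G$ has type $5$, $6a$, $6b$, $7$ or $8$, then $\langle g\rangle$ is normal in a subgroup of $G$ isomorphic to $D_{10}$, $D_{12}$, $D_{12}$, $F_{21}$ or $\QD_{16}$ respectively.
\end{lem}
\begin{proof}
For the types $5$, $6b$, $7$, $8$, the even permutations $(36)(45)$, $(13)(24)$, $(135)(246)$, $(34)(56)$ fix the normal form. In $G$ they conjugate $g$ to $g^{-1}$, $g^{-1}$, $g^2$ or $g^4$, and $g^3$ respectively. For type $6a$, smoothness along the line $x_3=\dots=x_6=0$ says that $q_1,q_2$ have no common zero. So we may assume that both are diagonal. Then $(56)$ composed with $x_1\mapsto-x_1$ is an involution in $\widetilde G$ inverting $g$.
\end{proof}

\begin{lem}\label{lem:nine}
Let $E\cong3^2$ be a subgroup of $G$ with no element of type $3c$. Then some involution of $G$ acts on $E$ as $-1$, and no element of the normalizer of $E$ acts on $E$ with order $8$.
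\end{lem}
\begin{proof}
Let $A,B$ be lifts of generators of $E$. Suppose first that they do not commute. Then $B$ permutes the three eigenspaces of $A$ cyclically. Choose pairs of variables $u_0,u_1,u_2$ of $A$-weights $0,1,2$ which are permuted by $B$. Then
\[F=c(u_0)+c(u_1)+c(u_2)+\theta(u_0,u_1,u_2),\]
where $\theta$ is a cyclically invariant trilinear form on $\CC^2$. As $\bigwedge^3\CC^2=0$, the form $\theta$ is symmetric. So exchanging $u_1$ and $u_2$ gives the involution. The normalizer preserves the commutator pairing $\bigwedge^2E\cong\mu_3$. Thus it acts through $\SL_2(\FF_3)$, which has no element of order $8$.

Suppose now that $\widetilde E$ is abelian. Then $\frac1{27}\sum_{M\in\widetilde E}|\tr M|^2=\sum m_w^2\ge6$. The scalars contribute $4$ and type $3b$ has trace $0$, so we may take $A=\frac13(0,0,0,0,1,2)$. Modifying $B$ by scalars and powers of $A$, we may assume that $B$ fixes $x_5$ and $x_6$. If $B$ were $\frac13(1,1,2,2,0,0)$, then $AB$ would have type $3c$. So $B=\frac13(0,0,1,2,0,0)$, and after rescaling
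\[F=c_1(x_1,x_2)+x_3x_4l_1(x_1,x_2)+x_5x_6l_2(x_1,x_2)+x_3^3+x_4^3+x_5^3+x_6^3.\]
The involution is $(34)(56)$. An automorphism of $E$ of order $8$ is transitive on $E\setminus\{1\}$, whereas $A$ and $AB$ have different types.
\end{proof}

\subsection{Ranks and moduli}
For $H\subset G$, let $r(H)$ be the rank of the covariant lattice of $H$. Let $U_H$ be the open set of smooth forms in $(\Sym^3V)^{\widetilde H}$, and $\calM_H$ its image in the moduli space. As $U_H$ is connected, $H^4(X,\ZZ)$ with its $H$-action is constant on $U_H$ up to isomorphism.

\begin{lem}\label{lem:rank}
We have $\dim\calM_H=20-r(H)$. Suppose that the elements of $H$ have order at most $8$ and that none has type $3c$. If $n_k$ is the number of elements of order $k$, then
\begin{equation}\label{eq:rank}
22-r(H)=\frac{22+6n_2+4n_3+2n_4+2n_5+n_7}{|H|}.
\end{equation}
\end{lem}
\begin{proof}
Smooth forms have finite stabilizers, and $\widetilde H$ has finitely many embeddings in a given finite group. Hence each fibre of $U_H\to\calM_H$ is a finite union of orbits of the centralizer of $\widetilde H$ in $\GL(V)$, and
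\[\dim\calM_H=\dim(\Sym^3V)^{\widetilde H}-\dim\mathfrak{gl}(V)^{\widetilde H}.\]
By \eqref{eq:griffiths} this is $\dim H^{2,2}_{\mathrm{prim}}(X)^H=20-r(H)$.

Let $A\in\widetilde G$. An eigenspace $\PP^{m-1}$ with eigenvalue $\lambda$ lies in $X$ if $\lambda^3\ne1$. If $\lambda^3=1$, the proof of Lemma \ref{lem:weights} shows that it meets $X$ in a smooth cubic, which has Euler number $m+((-2)^m-1)/3$. By the Lefschetz formula, the trace of $A$ on $H^4_{\mathrm{prim}}(X)$ is
\[\frac13\sum_{\lambda^3=1}(-2)^{\dim\ker(A-\lambda)}.\]
For elements of $H$ of order $1,\dots,8$, the normal forms give $22,6,4,2,2,0,1,0$. Averaging over $H$ gives \eqref{eq:rank}.
\end{proof}

\section{The possible groups}\label{sec:groups}

Call $X$ \emph{exceptional} if $G$ has an element of type $3c$ or of order $11$ or $15$. In this section we show that the exceptional cubics give six groups, and the other cubics at most $28$.

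\subsection{The exceptional cubics}
A smooth cubic form is uniquely a sum of indecomposable forms on complementary subspaces, so its stabilizer permutes the summands \cite{Har75}. Indeed, let $\theta$ be the associated trilinear form, and let $e,e'$ be projectors onto summands of two decompositions. Then $\theta(ee'x,y,z)=\theta(x,ey,e'z)=\theta(e'ex,y,z)$. Smoothness gives $ee'=e'e$, so the two decompositions have a common refinement.

\begin{prop}\label{prop:exceptional}
If $G$ has an element of order $11$ or $15$, then $X$ is unique and $G=L_2(11)$ or $A_{3,5}$ respectively. The groups of the cubics of form $3c$ are $3^{1+4}{:}2$ (the general case), $3^{1+4}{:}2.2$, $3^{1+4}{:}2.2^2$ and $3^4{:}A_6$. These six cases occur in irreducible families of dimensions $0,0,2,1,0,0$, and $r(G)=20,20,18,19,20,20$.
\end{prop}
\begin{proof}
Uniqueness for the orders $11$ and $15$ is in Proposition \ref{prop:cyclic}. The summands in five and four variables which appear there are indecomposable. Indeed, the element of order $11$ or $5$ would preserve each smaller summand, contradicting Lemma \ref{lem:weights}.

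For order $11$, the first summand defines the Klein threefold, which is smooth with automorphism group $L_2(11)$ \cite{Adl78}. As this group is perfect, the stabilizer $\Gamma\subset\GL_5$ of the summand has $\det\Gamma\subset\mu_3$. So $\widetilde G=\{(A,\det A^{-1}):A\in\Gamma\}$ and $G=L_2(11)$.

For order $15$, uniqueness shows that $F$ is $\sum_{i=1}^8y_i^3$ on the space $y_1+y_2+y_3=y_4+\dots+y_8=0$. The second summand defines the Clebsch surface, with group $S_5$ \cite[\S9.5]{Dol12}. So the stabilizer of $F$ is $(\mu_3\times S_3)\times(\mu_3\times S_5)$. Its determinant one subgroup is $\mu_3\times A_{3,5}$.

Now let $F=c_1+c_2$ have form $3c$, with both plane cubics in Hesse form. The stabilizer of $c_i$ in $\GL_3$ acts on the holomorphic $1$-form of the curve by the determinant. The kernel of this character is the Heisenberg group of order $27$. Its image is $\mu_{e_i}$, where $e_i=6$ for the Fermat cubic, $e_i=4$ for $j$-invariant $1728$, and $e_i=2$ otherwise \cite[\S3.1]{Dol12}. Only the Fermat cubic is decomposable.

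If both $c_i$ are Fermat, then $\widetilde G=(\mu_3\wr S_6)\cap\SL_6$ and $G=3^4{:}A_6$. Otherwise $G$ preserves the pair of summands. The two Heisenberg groups give a normal subgroup $3^{1+4}$. If the curves are not isomorphic, the quotient is $\mu_{e_1}\cap\mu_{e_2}=\mu_2$. If they are, we take $c_1=c_2$, and the quotient is $(\mu_{e_1}\wr S_2)\cap\SL_2$. This is cyclic of order $4$ for $e_1=2$ and is $Q_8$ for $e_1=4$. The extensions split by Sylow's theorem, and give the groups denoted $3^{1+4}{:}2$, $3^{1+4}{:}2.2$ and $3^{1+4}{:}2.2^2$.

For the first of these, $U_G$ consists of all smooth sums of two Hesse cubics, and for the second, of those with $c_1=c_2$. The unordered pair of $j$-invariants shows that $\dim\calM_G=2$ and $1$. In the other four cases $\calM_G$ is finite, hence a point. Lemma \ref{lem:rank} gives the ranks.
\end{proof}

\subsection{Sylow subgroups}
For the rest of this section, $X$ is not exceptional. By Proposition \ref{prop:cyclic}, \emph{all elements of $G$ have order at most $8$, and an element of order $5$ or $7$ generates its centralizer}.

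\begin{lem}\label{lem:sylow}
\begin{enumerate}[(i)]
\item A Sylow $2$-subgroup of $G$ is $1$, $2$, $4$, $2^2$, $D_8$, $Q_8$ or $\QD_{16}$. Abelian subgroups of order $8$ are cyclic.
\item The order of $G$ divides $2^4\cdot3^2\cdot5\cdot7=5040$.
\item A subgroup $E\cong3^2$ is its own centralizer.
\end{enumerate}
\end{lem}
\begin{proof}
Let $P$ be a Sylow $2$-subgroup and $\chi$ its character on $V$. On elements of order $1,2,4,8$ it takes the values $6,2,0,\pm\sqrt{-2}$. So the virtual character $\chi(\chi-2)(\chi^2+2)$ vanishes away from the identity, where it equals $16\cdot57$. Its average is an integer, so $|P|$ divides $16$. The average of $\chi$ over a subgroup $2^3$ or $2\times4$ would be $20/8$ or $12/8$, so these do not occur. Every group of order $16$ has an abelian subgroup of order $8$, and a cyclic subgroup of order $8$ lies in a $\QD_{16}$ by Lemma \ref{lem:extra}. This proves (i).

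For a subgroup of order $27$, necessarily of exponent $3$, the right side of \eqref{eq:rank} would be $126/27$. For a subgroup $3^2\times2$ it would be $60/18$. Neither is an integer. Together with the statement on elements of order $5$ and $7$, this proves (ii) and (iii).
\end{proof}

\subsection{The remaining groups}

\begin{prop}\label{prop:28}
If $X$ is not exceptional, then $G$ is one of the $28$ groups of Table \ref{table}, and $r(G)$ is as listed.
\end{prop}

\begin{table}[ht]
\caption{The non-exceptional groups. Trailing zeros among the $n_k$ are omitted.}\label{table}
\centering
$\begin{array}{lrlr|lrlr}
\hline
G&|G|&n_2,n_3,n_4,n_5,n_7&r&G&|G|&n_2,n_3,n_4,n_5,n_7&r\\ \hline
1&1&0&0&A_5&60&15,20,0,24&18\\
2&2&1&8&3^2.4&36&9,8,18&18\\
2^2&4&3&12&S_{3,3}&36&15,8&18\\
3&3&0,2&12&F_{21}&21&0,14,0,0,6&18\\
4&4&1,0,2&14&\Hol(5)&20&5,0,10,4&18\\
S_3&6&3,2&14&\QD_{16}&16&5,0,6&18\\
D_8&8&5,0,2&15&A_6&360&45,80,90,144&19\\
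A_{3,3}&18&9,8&16&L_2(7)&168&21,56,42,0,48&19\\
D_{12}&12&7,2&16&S_5&120&25,20,30,24&19\\
A_4&12&3,8&16&M_9&72&9,8,54&19\\
D_{10}&10&5,0,0,4&16&N_{72}&72&21,8,18&19\\
S_4&24&9,8,6&17&T_{48}&48&13,8,6&19\\
Q_8&8&1,0,6&17&A_7&2520&105,350,630,504,720&20\\
A_{4,3}&72&21,26,18&18&M_{10}&720&45,80,270,144&20\\ \hline
\end{array}$
\end{table}

\begin{proof}
The ranks follow from \eqref{eq:rank}, so we only have to find the groups. We use the classical fact that the nonabelian simple groups of order dividing $5040$ are $A_5$, $L_2(7)$, $A_6$, $L_2(8)$ and $A_7$; see \cite{Atlas} for these groups and their automorphisms.

\smallskip\noindent\emph{Case 1: $G$ has an element $g$ of order $p=5$ or $7$.}
Let $N$ be a minimal normal subgroup. Suppose that $N$ is abelian. Then $|N|\in\{2,3,4,5,7,9\}$, so $p\nmid|N|-1$. Hence $g$ centralizes a nontrivial element of $N$, which forces $N=\langle g\rangle$ and $G/N\subset\Aut(N)$. An involution inverting an element of order $7$ would exchange its six eigenlines in pairs, and so have trace $0$ instead of $2$. With Lemma \ref{lem:extra}, this leaves $G=D_{10}$, $\Hol(5)$ or $F_{21}$.

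Suppose that $N$ is not abelian. A simple factor of $N$ contains an element of order $5$ or $7$, so it has trivial centralizer. Thus $N$ is simple and $N\subset G\subset\Aut(N)$. The group $L_2(8)$ has elements of order $9$, the groups $\PGL_2(\FF_7)$ and $\PGL_2(\FF_9)$ contain $D_{16}$, and $S_6$, $\Aut(A_6)$, $S_7$ contain $2^3$. This leaves $G=A_5$, $S_5$, $L_2(7)$, $A_6$, $M_{10}$ or $A_7$.

\smallskip
In the remaining cases $|G|$ divides $144$, so $G$ is solvable. Let $O_p$ be its largest normal $p$-subgroup. By Fitting's theorem, $\Phi=O_2\times O_3$ contains its centralizer.

\smallskip\noindent\emph{Case 2: $|O_3|=9$.}
By Lemmas \ref{lem:sylow} and \ref{lem:nine}, we have $G=3^2{:}Q$, where $Q\subset\GL_2(\FF_3)$ is a $2$-group which contains $-1$ and has no element of order $8$. There are five such subgroups up to conjugacy, namely $2$, $4$, $2^2$, $D_8$, $Q_8$. They give $G=A_{3,3}$, $3^2.4$, $S_{3,3}$, $N_{72}$, $M_9$.

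\smallskip\noindent\emph{Case 3: $O_3=\langle\gamma\rangle$ has order $3$.}
There is no element of order $12$, so $O_2=1$, $2$ or $2^2$. In the first two cases $[G:\Phi]\le2$, and $G=3$, $S_3$ or, by Lemma \ref{lem:extra}, $D_{12}$.

Let $O_2=2^2$. By Lemma \ref{lem:sylow}, the order of $C(O_2)$ is divisible by neither $8$ nor $9$, so $C(O_2)=\Phi$. For each involution $t\in O_2$, Lemma \ref{lem:extra} gives an involution inverting $\gamma t$. It fixes $t$ and lies outside $\Phi$, so it exchanges the other two involutions of $O_2$. Hence $G/\Phi=S_3$ and $|G|=72$. By Lemma \ref{lem:nine}, $G$ contains $A_{3,3}$. This subgroup has no nontrivial normal $2$-subgroup, so it is a complement to $O_2$. Thus $G=2^2{:}A_{3,3}$, with action given by a surjection $A_{3,3}\to S_3$. Such a surjection is unique up to automorphisms, and $G=A_{4,3}$.

\smallskip\noindent\emph{Case 4: $O_3=1$.}
If $G$ is a $2$-group, it is one of the seven groups of Lemma \ref{lem:sylow}(i). Otherwise an element $\gamma$ of order $3$ acts nontrivially on $\Phi=O_2$. Among the subgroups of $\QD_{16}$, only $2^2$ and $Q_8$ have an automorphism of order $3$. In both cases $G/\Phi\subset\mathrm{Out}(\Phi)=S_3$. If $\Phi=2^2$, the normalizer of $\langle\gamma\rangle$ is a complement by the Frattini argument, so $G=A_4$ or $S_4$. If $\Phi=Q_8$, with central involution $z$, then an involution $s$ inverts $\gamma z$ by Lemma \ref{lem:extra}. Now $\langle\gamma,s\rangle\cong S_3$ is a complement acting faithfully on $\Phi$. The subgroups $S_3$ of $\Aut(Q_8)=S_4$ are conjugate, so $G=Q_8{:}S_3=T_{48}$.
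\end{proof}

\section{Realizing the groups}\label{sec:existence}

We now construct actions of the eight groups with $r\ge19$ in Table \ref{table}. The other groups are obtained by deforming with respect to subgroups.

\subsection{Smoothing fake cubic fourfolds}\label{sub:fake}
The first pencil below is the one used in \cite[\S5]{LZ22}. The second is an equivariant form of the smoothing of the determinantal cubic in \cite[\S4.4]{Has00}.

\emph{Degree $6$.} Let $H=A_6$, $S_5$ or $N_{72}=S_3\wr S_2$ act on the five-dimensional space
\[\{y_1+\dots+y_6=0\},\qquad\{y_1+\dots+y_5=0\}\oplus\CC,\qquad\{y_1+y_2+y_3=y_4+y_5+y_6=0\}\oplus\CC\]
respectively. The group permutes the $y_i$, and acts on the summand $\CC$ by the sign which makes the determinant $1$. Let $q$ be the sum of the squares of all coordinates, and let $f=\sum y_i^3$. Then $Y=\{q=f=0\}$ is a smooth $K3$ surface with a symplectic action of $H$ \cite[Example 0.4]{Muk88}. Add an invariant variable $x_0$ and put
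\[F_t=x_0q+f+tx_0^3.\]
As $Y$ is smooth, its fake cubic $\{F_0=0\}$ is singular only at $(1:0:\dots:0)$. This is not a base point of the pencil. So a general member is smooth along the base locus, and it is smooth elsewhere by Bertini's theorem.

\emph{Degree $2$.} For $H=M_9$, $T_{48}$ or $L_2(7)$, let $s$ be respectively
\[x^6+y^6+z^6-10(x^3y^3+y^3z^3+z^3x^3),\qquad xy(x^4+y^4)+z^6,\]
or the Hessian of the Klein quartic. Then $s$ is a smooth sextic, $H\subset\PGL_3$, and the preimage of $H$ in $\SL_3$ fixes $s$. Equivalently, $H$ acts symplectically on the $K3$ surface $w^2=s$. For the first two groups this is \cite[Example 0.4]{Muk88}. The third case is classical: Klein's group has no invariant of degree less than $4$ and no orbit in $\PP^2$ with fewer than $21$ points, so the Hessian is irreducible and smooth.

View $\PP^5$ as the space of symmetric matrices $M\in\Sym^2\CC^3$, on which $\SL_3$ acts with determinant $1$. Regard $s$ as a linear form on $\Sym^6\CC^3$, and put
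\[\hat s(M)=s(M^3),\qquad F_t=\det M+t\,\hat s(M),\]
where the cube is taken in the symmetric algebra. This pencil is $H$-invariant. The fake cubic $\{F_0=0\}$ is singular exactly along the Veronese surface $Z$, and $\hat s$ restricts to $s$ on $Z$. Every $\xi\in\mathfrak{sl}_3$ kills $\det$. So for $t\ne0$ the singular points of $F_t$ lie in the closed set where all the forms $\xi\hat s$ vanish. This set misses $Z$, because $s$ is smooth and $\SL_3$ is transitive on $\CC^3\setminus\{0\}$. By compactness, $F_t$ is smooth for small $t\ne0$.

In all six cases $H$ acts faithfully and symplectically on the smooth members. Its elements of order $3$ have three distinct eigenvalues on $V$, so none has type $3c$.

\subsection{The groups $A_7$ and $M_{10}$}
The cubic $\sum_{i=1}^7y_i^3=\sum_{i=1}^7y_i=0$ is smooth. Indeed, at a singular point all $y_i$ would be equal up to sign, and seven such nonzero numbers cannot sum to zero. The group $A_7$ acts with determinant $1$. No other group in Section \ref{sec:groups} has order divisible by $2520$, so $G=A_7$.

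Cubics with group $M_{10}$ were found in \cite{HM14,YYZ24}; see also \cite{Koi25}. We give a model that can be checked by hand. It is built from the well-known complex Hadamard matrix with symmetry group $3.A_6$ (see \cite{GOP18}). Use the indices $\infty,0,1,2,3,4$, the finite ones taken modulo $5$, and put
\[
h_{ij}=\omega^{e_{ij}},\qquad
(e_{ij})=\begin{pmatrix}0&0&0&0&0&0\\0&0&1&2&2&1\\0&1&0&1&2&2\\0&2&1&0&1&2\\0&2&2&1&0&1\\0&1&2&2&1&0\end{pmatrix},\qquad
y_i=\frac1{\sqrt6}\sum_jh_{ij}x_j.
\]
The rows of $(h_{ij})$ are orthogonal, so $x_j=\frac1{\sqrt6}\sum_i\bar h_{ij}y_i$. Also $h_{2i,2j}=\bar h_{ij}=h_{ij}^2$.

\begin{prop}
The form $F=\sum x_j^3+\sum y_i^3$ defines a smooth cubic fourfold with $G=M_{10}$.
\end{prop}
\begin{proof}
The substitution $\sigma\colon x_j\mapsto y_{2j}$ sends $y_i$ to $x_{2i}$, so it fixes $F$. Its square is $x_j\mapsto x_{-j}$, and its trace is $\frac1{\sqrt6}\sum h_{2j,j}=0$. Hence its eigenvalues are $1,1,-1,-1,\pm\sqrt{-1}$, and $\det\sigma=1$.

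If $F$ is singular, it has a singular point with algebraic coordinates. There $\partial F/\partial y_i=0$, that is, $\sum_j\bar h_{ij}x_j^2=-\sqrt6\,y_i^2$. Squaring the definition of $y_i$ therefore gives
\[(6+\sqrt6)\,y_i^2=2\sum_{j<k}h_{ij}h_{ik}x_jx_k.\]
For a $2$-adic absolute value we have $|6+\sqrt6|=|2|^{1/2}>|2|$. Hence $\max|y_i|<\max|x_j|$. Applying $\sigma$ gives the opposite inequality, a contradiction. So $F$ is smooth.

Let $\Gamma\subset G$ be the subgroup which permutes the six lines $\CC x_j$ and also the six lines $\CC y_i$. It contains $x_j\mapsto x_{j+1}$. It also contains
\[\beta\colon(x_\infty,x_0,x_1,x_2,x_3,x_4)\mapsto(x_\infty,x_0,\omega^2x_2,\omega x_1,\omega x_4,\omega^2x_3),\]
which permutes the $y_i$ as $(\infty\,0)(1\,4)$. On the lines $\CC x_j$ these two elements generate $\langle(01234),(12)(34)\rangle=A_5$, and $\sigma\beta\sigma^{-1}\in\Gamma$ moves $\CC x_\infty$. So $360$ divides $|\Gamma|$. Since $\sigma$ exchanges the two sets of lines, $720$ divides $|G|$. The only such group in Section \ref{sec:groups} is $M_{10}$.
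\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sub:proof}
We prove everything except the two assertions left to Section \ref{sec:lattice}.

\emph{Groups, ranks and equations.} The list of groups and ranks is given by Propositions \ref{prop:exceptional} and \ref{prop:28}. The assertions that $X$ has a given normal form follow from Propositions \ref{prop:cyclic} and \ref{prop:exceptional}, and the generators of $F_{21}$ from Lemma \ref{lem:extra}. If $G=2^2$, its character on $V$ is $(6,2,2,2)$. So the trivial weight occurs three times and the others once, which gives (2). If $G=S_3$, the lifts of two involutions generate a copy of $S_3$ in $\widetilde G$, because their product has order $3$. This product is conjugate to its inverse and has type $3b$ or $3a$. So the character is $(6,2,0)$ or $(6,2,3)$, which gives the two actions in (3).

\emph{General members.} Let $H\subset\Aut^s(X)$ be any subgroup. The groups $\widetilde G$ have bounded order, so they fall into finitely many conjugacy classes in $\GL(V)$. By Lemma \ref{lem:rank}, the cubics with $r(G)>r(H)$ thus lie in finitely many constructible sets of dimension less than $\dim\calM_H$. Hence the group $G\supset H$ of a general member of $U_H$ has $r(G)=r(H)$.

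No group of Table \ref{table} is a proper subgroup of a group of the same rank in Theorem \ref{thm:main}. Indeed, Lagrange's theorem leaves only the following inclusions to exclude. We have $Q_8\not\subset S_4$ and $\Hol(5)\not\subset A_5$. The only subgroup of index $2$ in $A_{4,3}$ is $A_4\times3$. Finally, $A_6$ has no subgroup of index $3$ or $5$.

Consequently, if $H$ is in Table \ref{table} and has no element of type $3c$, then a general member of $U_H$ has group exactly $H$. If $H$ is generated by an element of type $5$, $6a$, $6b$, $7$, $8$, then \eqref{eq:rank} gives $r(H)=16,16,16,18,18$. So a general member has exactly the group provided by Lemma \ref{lem:extra}.

\emph{Existence and moduli.} The six exceptional groups are covered by Proposition \ref{prop:exceptional}. We have constructed actions without type $3c$ of the eight groups with $r\ge19$ in Table \ref{table}. They contain the other twenty:
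\[A_{4,3}\subset A_7,\qquad F_{21}\subset L_2(7),\qquad Q_8,\QD_{16}\subset T_{48},\qquad A_{3,3},\,3^2.4,\,S_{3,3}\subset N_{72},\]
and the remaining thirteen lie in $S_5$. So every group of the table is the full group of some cubic. The locus of cubics with a given pair $(G,S)$ is a union of dense subsets of finitely many sets $\calM_G$. It therefore has dimension $20-\rank S$.

Finally, let $H$ and $F_t$ be as in \S\ref{sub:fake}. For general $H$-invariant cubics $F',F''$, the smoothing $F_t+t^2F'+t^3F''$ of $F_0$ agrees with $F_t$ to first order and passes through two general points of $U_H$. So it dominates the curve $\calM_H$, and its general member has group $H$. This proves (8). \qed

\begin{rmk}\label{rmk:amend}
The subgroup $\langle(123),(12)(45)\rangle\subset A_7$ acts in the second way described in (3), and we have just seen that a general invariant cubic has no further symplectic symmetry. In (2), the forms with $\varepsilon=0$ include the smooth form $\sum_{i=1}^3(x_i^3+x_ix_{i+3}^2)$ and have $19-12=7$ moduli. Larger groups have at most $6$ moduli, so a general such form has $G=2^2$. This group determines $x_4,x_5,x_6$ up to order and scale, so no change of coordinates makes $\varepsilon=1$.
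\end{rmk}

\section{The isometry class of the covariant lattice}\label{sec:lattice}

So far only the rank of $S$ has been used. We finish with the two assertions about $S$ itself. The primitive cohomology is an even lattice of rank $22$ and discriminant $3$ \cite{Has00}, and $S$ is a primitive sublattice consisting of Hodge classes. So $S$ is even and positive definite. By \cite[\S4, Proposition 1]{Voi86} it has no \emph{roots}, that is, no vectors of norm $2$.

\begin{prop}
If $G=2$, then $S\cong E_8(2)$.
\end{prop}
\begin{proof}
As $S$ is the $(-1)$-eigenlattice of an involution of a unimodular lattice, $S^*/S$ is killed by $2$. So $\det S\le2^8$. A positive definite lattice of rank $8$ has minimal norm at most $2\det^{1/8}$, with equality only for rescalings of $E_8$ \cite{Bli35,Vet80}. The minimal norm of $S$ is at least $4$, so equality holds and $S\cong E_8(2)$.
\end{proof}

Write $\ell_p(K)$ for the number of generators of the $p$-part of $K^*/K$. H\"ohn and Mason \cite[Table 1]{HM16} list the fixed-point sublattices $K$ of the Leech lattice $\LL$ up to the action of $O(\LL)$, together with their genera and pointwise stabilizers. We need one fact from this table. Among the entries with
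\begin{equation}\label{eq:HM}
\rank K\ge4,\qquad\ell_3(K)\le\rank K-1,\qquad\ell_p(K)\le\rank K-2\quad(p\ne3),
\end{equation}
no two of the same rank have isomorphic stabilizers.

\begin{prop}
The group $G$ determines the pair $(G,S)$ up to isomorphism.
\end{prop}
\begin{proof}
Since $H^4(X,\ZZ)$ is unimodular, $G$ acts trivially on $S^*/S$. Conversely, an isometry of $S$ which is trivial on $S^*/S$ extends by the identity on $S^\perp$ to a Hodge isometry of $H^4(X,\ZZ)$ fixing the square of the hyperplane class. By the Torelli theorem \cite{Voi86,Zhe21}, such an isometry comes from a unique automorphism, which here is symplectic. So $G$ is the full group of isometries of $S$ trivial on $S^*/S$. The primitive embeddings of $S$ in the full and in the primitive cohomology give $\rank S+\ell_3(S)\le23$ and $\rank S+\ell_p(S)\le22$ for $p\ne3$.

We embed $S$ in $\LL$ by the argument of \cite{GHV12}, as completed by Zheng \cite{Zhe25}. Let $\delta$ have norm $2$. The lattice $S\oplus\ZZ\delta$ has $\rank+\ell_p<26$ for all $p$, so it embeds primitively in the even unimodular lattice of signature $(25,1)$ \cite[Corollary 1.12.3]{Nik79}. Extend the action of $G$ by the identity on $S^\perp$. The only roots of $S\oplus\ZZ\delta$ are $\pm\delta$. Hence a general real vector $v$ of negative norm orthogonal to this sublattice is orthogonal to no other root. For small $\epsilon>0$, the Weyl chamber containing $v-\epsilon\delta$ is therefore $G$-stable and has $\delta$ as a simple root. By Conway's theorem \cite[Chapter 27]{CS99}, a unique vector $\rho$ has product $-1$ with all simple roots of this chamber; it is isotropic, and $\rho^\perp/\ZZ\rho\cong\LL$. Thus $G$ fixes the hyperbolic plane $\langle\delta,\rho\rangle$ pointwise, and its complement $\LL$ contains $S$ primitively.

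The complement $K$ of $S$ in $\LL$ is a fixed-point sublattice with $K^*/K\cong S^*/S$. By the first paragraph, it satisfies \eqref{eq:HM} and has pointwise stabilizer $G$. By Section \ref{sec:groups}, its rank is determined by $G$. So $G$ determines $K$ up to $O(\LL)$, and hence the pair $(G,S)$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\end{document}
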